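\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,bm,amsthm,amssymb,shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CZ}{\mathsf{Z}}
\newcommand{\CL}{\mathsf{L}}
\newcommand{\CM}{\mathsf{M}}
\newcommand{\CS}{\mathsf{S}}
\newcommand{\TZ}{\widetilde{\mathsf{Z}}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Multiple logarithms and symmetric cyclotomic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, at every level $N\geq2$, all cyclotomic multiple zeta values can be recovered from those whose exponents are all equal to $1$. We give three results. First, every cyclotomic multiple zeta value is an integer linear combination of multiple logarithms of the same level and weight. With rational coefficients, this was known for $N=2,3,4$. Second, the symmetric multiple logarithms and $2\pi i$ generate the whole algebra, which strengthens Anzawa's cyclotomic version of Yasuda's theorem. Third, for $N=2$ and $N=4$ the symmetric multiple logarithms span this algebra linearly modulo $2\pi i$, and the finite multiple logarithms span all finite values.
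\end{abstract}

\maketitle

\section{Introduction}

Fix $N\geq2$ and let $\mu_N\subset\C$ be the group of $N$-th roots of unity. The cyclotomic multiple zeta values of level $N$ are the complex numbers
\[
\zeta(\bm k;\bm\eta)=\sum_{0<m_1<\cdots<m_r}\frac{\eta_1^{m_1}\cdots\eta_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}},
\]
where $\bm k\in\Z_{\geq1}^r$, $\bm\eta\in\mu_N^r$ and $(k_r,\eta_r)\neq(1,1)$. The weight is $k_1+\cdots+k_r$, and the empty index has the value $1$. We study how much of the theory is already contained in the case $\bm k=(1,\dots,1)$, both for these numbers and for their symmetric and finite variants.

\subsection{Multiple logarithms}

We write $\{1\}^w$ for the index $(1,\dots,1)$ of length $w$ and call $\zeta(\{1\}^w;\bm\eta)$ a multiple logarithm. These numbers are also known as unit cyclotomic multiple zeta values, or as unit Euler sums when $N=2$. Let $\CZ_w$ be the $\Z$-module spanned by the cyclotomic multiple zeta values of level $N$ and weight $w$, and let $\CL_w\subset\CZ_w$ be the submodule spanned by the multiple logarithms. The shuffle product gives $\CZ_v\CZ_w\subset\CZ_{v+w}$ and $\CL_v\CL_w\subset\CL_{v+w}$.

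\begin{example}
For $\eta\neq1$, partial fractions give
\[
\zeta(2;\eta)=\zeta(1,1;\eta^{-1},\eta)-\zeta(1,1;1,\eta).
\]
For $N=2$ we also have $\zeta(2;1)=2\zeta(1,1;1,-1)-2\zeta(1,1;-1,-1)$. Hence $\CL_2=\CZ_2$ at level $2$.
\end{example}

At level $1$ there is no convergent multiple logarithm of positive weight. At the other levels one has the following problem.

\begin{problem}\label{prob}
Is $\Q\,\CL_w=\Q\,\CZ_w$ for all $w$?
\end{problem}

A positive answer was conjectured by Borwein, Bradley, Broadhurst and Lison\v{e}k \cite{BBBL} for $N=2$, and by Zhao \cite{Zhao} for $N=3,4$. These cases were settled by Li.

\begin{thm}[Li, \cite{Li}]
Problem \ref{prob} has a positive answer for $N=2,3,4$.
\end{thm}

We are not aware of an answer for general $N$.

\subsection{Symmetric cyclotomic multiple zeta values}

Put $K=\Q(\mu_N)$ and fix an integer $\alpha$ prime to $N$. For arbitrary $\bm k\in\Z_{\geq1}^r$ and $\bm\eta\in\mu_N^r$, the finite cyclotomic multiple zeta value is
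\[
\zeta^{\mathcal A}(\bm k;\bm\eta)=\Biggl(\sum_{0<m_1<\cdots<m_r<p}\frac{\eta_1^{m_1}\cdots\eta_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}\bmod p\Biggr)_{p}\in\mathcal A\coloneqq\frac{\prod_p\Z[\mu_N]/(p)}{\bigoplus_p\Z[\mu_N]/(p)},
\]
where $p$ runs over the primes congruent to $\alpha$ modulo $N$. Its complex counterpart, introduced by Jarossay \cite{JarAdj}, Singer and Zhao \cite{SZ} and Tasaka \cite{Tas}, is the symmetric value
\begin{multline*}
\zeta^S(\bm k;\bm\eta)=\sum_{j=0}^r(-1)^{k_{j+1}+\cdots+k_r}(\eta_{j+1}\cd\cdots\eta_r)^{\alpha}\,\zeta_\shuffle(k_1,\dots,k_j;\eta_1,\dots,\eta_j)\\
\times\zeta_\shuffle(k_r,\dots,k_{j+1};\eta_r^{-1},\dots,\eta_{j+1}^{-1}).
\end{multline*}
Here $\zeta_\shuffle$ is the shuffle regularization with $\zeta_\shuffle(1;1)=0$. The symmetric values of weight $w$ belong to
\[
\TZ_w\coloneqq\sum_{j=0}^wK\,(2\pi i)^j\,\CZ_{w-j}\subset\C .
\]
Yasuda \cite{Yas} proved that, at level $1$, the symmetric values span all multiple zeta values. Anzawa extended this to higher levels.

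\begin{thm}[Anzawa, \cite{Anz}]\label{thm:Anz}
The values $\zeta^S(\bm k;\bm\eta)$ of weight $w$ span $\TZ_w/2\pi i\,\TZ_{w-1}$ over $K$.
\end{thm}

For $\bm k=\{1\}^w$ we speak of symmetric and finite multiple logarithms, and we put
\[
\CS_w=\operatorname{span}_K\{\zeta^S(\{1\}^w;\bm\eta)\mid\bm\eta\in\mu_N^w\}.
\]
Singer and Zhao \cite{SZ} conjectured that, for $N=3,4$ and $\alpha=-1$, a certain explicit set of $2^{w-1}$ finite multiple logarithms is a basis of the finite values of weight $w$. In particular, they predicted a positive answer to the finite analogue of Problem \ref{prob} at these levels.

\subsection{Main results}

Our first result solves Problem \ref{prob} at every level, and without denominators.

\begin{thm}\label{thm:log}
For all $N\geq2$ and $w\geq0$, we have $\CL_w=\CZ_w$.
\end{thm}

From this we obtain a Yasuda-type theorem which uses only the indices $\{1\}^w$.

\begin{thm}\label{thm:sym}
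For all $N\geq2$ and $w\geq1$, we have
\[
\TZ_w=\CS_w+2\pi i\,\TZ_{w-1}+\sum_{0<j<w}\TZ_j\TZ_{w-j}.
\]
Consequently, every cyclotomic multiple zeta value of level $N$ is a weighted homogeneous polynomial over $K$ in $2\pi i$ and the symmetric multiple logarithms of level $N$.
\end{thm}

At levels $2$ and $4$ the products can be omitted.

\begin{thm}\label{thm:lin}
For $N\in\{2,4\}$ and $w\geq1$, we have $\TZ_w=\CS_w+2\pi i\,\TZ_{w-1}$. The same holds for the motivic versions of these numbers.
\end{thm}

\begin{cor}\label{cor:fin}
For $N\in\{2,4\}$, every $\zeta^{\mathcal A}(\bm k;\bm\eta)$ of weight $w$ is a $K$-linear combination of finite multiple logarithms of level $N$ and weight $w$.
\end{cor}

\begin{example}
For $N=2$ and $\alpha=1$, we have
\[
\zeta^S(1;-1)=-2\log2,\qquad
\zeta^S(1,1,1;1,1,-1)\equiv-\tfrac78\zeta(3;1)-\tfrac13\log^32\pmod{2\pi i\,\TZ_2}.
\]
Thus $\zeta(3;1)$ is a polynomial in $2\pi i$ and these two symmetric multiple logarithms.
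\end{example}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:log}}

We use words in non-commuting letters $e_b$ and the iterated integrals
\[
I(x;e_{b_1}\cdots e_{b_n};y)=\int_{x<t_1<\cdots<t_n<y}\prod_{j=1}^n\frac{dt_j}{t_j-b_j}
\]
along straight segments. A word in the letters $e_b$ with $b\in\{0\}\cup\mu_N$ is admissible if it neither begins with $e_0$ nor ends with $e_1$. We have
\begin{equation}\label{eq:int}
\zeta(\bm k;\bm\eta)=(-1)^rI(0;e_{b_1}e_0^{k_1-1}\cdots e_{b_r}e_0^{k_r-1};1),\qquad b_j=(\eta_j\cdots\eta_r)^{-1}.
\end{equation}
So $\CZ_n$ is spanned by the integrals of the admissible words of length $n$, and $\CL_n$ by the integrals of those without $e_0$. Let $\CM_n$ be the $\Z$-span of the integrals of the admissible words of length $n$ in $e_0$ and $e_1$, that is, of the multiple zeta values of level $1$ and weight $n$.

Put $G(t)=\sum_vI(0;v;t)\,v$ for $|t|<1$, where $v$ runs over all words in the letters $e_a$ with $a\in\mu_N$. It satisfies
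\begin{equation}\label{eq:ode}
G'(t)=G(t)\sum_{a\in\mu_N}\frac{e_a}{t-a},\qquad G(0)=1.
\end{equation}
For $a\in\mu_N$, let $H_a(t)$ be the solution of the same differential equation which is asymptotic to $(1-t/a)^{e_a}$ as $t\to a$. Define the constant series $L_a$ by $G=L_aH_a$. It is group-like, and it is obtained from $L_1$ by the substitution $e_b\mapsto e_{ab}$.

Let $\langle L_1,v\rangle$ denote the coefficient of $v$. It equals $I(0;v;1)$ if $v$ does not end with $e_1$, and it is the shuffle regularized integral in general. Explicitly (see \cite{IKZ}), for $n\geq1$ and $b\neq1$,
\[
\langle L_1,e_1^n\rangle=0,\qquad\langle L_1,ve_be_1^n\rangle=(-1)^n\langle L_1,(v\shuffle e_1^n)e_b\rangle.
\]
Therefore all coefficients of $L_a$ and $L_a^{-1}$ in degree $n$ lie in $\CL_n$.

The first lemma is where $N\geq2$ is used. For $N=2$ it is a form of the H\"older convolution of \cite{BBBL}.

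\begin{lem}\label{lem:mzv}
We have $\CM_n\subset\CL_n$ for all $n\geq0$.
\end{lem}

\begin{proof}
Choose $\xi\in\mu_N\setminus\{1\}$ and set all letters other than $e_1$ and $e_\xi$ equal to zero. In the variable $u=(t-\xi)/(1-\xi)$, the equation in \eqref{eq:ode} becomes
\[
\frac{dG}{du}=G\Bigl(\frac{e_\xi}{u}+\frac{e_1}{u-1}\Bigr).
\]
Let $G_0$ and $G_1$ be its solutions on $\C\setminus((-\infty,0]\cup[1,\infty))$ which are asymptotic to $u^{e_\xi}$ at $0$ and to $(1-u)^{e_1}$ at $1$, respectively. Then $G_0G_1^{-1}$ is the Drinfeld associator. Up to sign, its coefficients in degree $n$ include all the generators of $\CM_n$.

The disc $|t|<1$ is mapped onto an open disc whose boundary passes through $0$ and $1$. This disc lies in the domain of $G_0$ and $G_1$. On it we have
\[
u=\frac{1-t/\xi}{1-\xi^{-1}},\qquad1-u=\frac{1-t}{1-\xi}.
\]
All numerators and denominators here have positive real part, so the principal logarithm of each quotient is the difference of the principal logarithms. Hence $G_0=(1-\xi^{-1})^{-e_\xi}H_\xi$ and $G_1=(1-\xi)^{-e_1}H_1$, and
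\[
G_0G_1^{-1}=(1-\xi^{-1})^{-e_\xi}\,L_\xi^{-1}L_1\,(1-\xi)^{e_1}.
\]
For $b\in\mu_N\setminus\{1\}$ we have $\log^n(1-b^{-1})/n!=I(0;e_b^n;1)\in\CL_n$. Thus, for every $n$, each of the four factors has its coefficients of degree $n$ in $\CL_n$. The same then holds for their product.
\end{proof}

Next we move the point $0$ towards $1$, both as a pole and as an endpoint. This is an instance of the one-parameter method of \cite{BrownM0n,Pan,HS}. For words without $e_1$, the resulting transformation is the map $T^{01}$ of Hirose \cite{Hir26}.

For an admissible word $w$ and $0\leq z<1$, let $w_z$ be obtained from $w$ by replacing each $e_0$ with $e_z$, and put $f_w(z)=I(z;w_z;1)$.

\begin{lem}\label{lem:move}
Let $w$ be an admissible word of length $n$. Then
\[
f_w(z)=\sum_vc_v\,I(z;v;1)\qquad(0\leq z<1),
\]
where $v$ runs over the admissible words without $e_0$ of length $|v|\leq n$, and the $c_v\in\CM_{n-|v|}$ are constants.
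\end{lem}

\begin{proof}
We first determine the limit at $1$. The substitution $t=z+(1-z)u$ turns $f_w(z)$ into an iterated integral from $0$ to $1$. The letters $e_z$ and $e_1$ give the forms $du/u$ and $du/(u-1)$. Any other letter $e_a$ gives $(1-z)\,du/(t-a)$, and $1/(t-a)$ is bounded for $t\in[0,1]$. As $w$ is admissible, the integral still converges absolutely when each form of the last kind is replaced by $du$. Therefore
\begin{equation}\label{eq:lim}
\lim_{z\to1}f_w(z)=
\begin{cases}
I(0;w;1)&\text{if $w$ is a word in $e_0$ and $e_1$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

We now use induction on $n$, the case $n=0$ being trivial. Recall the differential formula (\cite[Theorem 2.1]{Gon}; see \cite{Pan} for coinciding letters)
\begin{multline*}
dI(b_0;e_{b_1}\cdots e_{b_n};b_{n+1})\\
=\sum_{j=1}^n\bigl(d\log(b_{j+1}-b_j)-d\log(b_{j-1}-b_j)\bigr)\,I(b_0;e_{b_1}\cdots\widehat{e_{b_j}}\cdots e_{b_n};b_{n+1}).
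\end{multline*}
It holds for convergent integrals, with $d\log$ of an identically vanishing difference read as $0$. An integral on the right can diverge only if $j=1$ and $b_2=b_0$, or if $j=n$ and $b_{n-1}=b_{n+1}$. In both cases its coefficient is zero.

In our situation each difference $b_{j\pm1}-b_j$ is either constant or of the form $\pm(z-a)$ with $a\in\mu_N$. By the induction hypothesis, $f_w'(z)$ is thus a sum of terms
\[
\frac{c}{z-a}\,I(z;v;1)\qquad(a\in\mu_N,\ c\in\CM_{n-1-|v|}),
\]
with $v$ admissible and free of $e_0$. Unless $a=1$ and $v$ is empty, the word $e_av$ is admissible. The term is then the derivative of $-c\,I(z;e_av;1)$, which tends to $0$ as $z\to1$ by \eqref{eq:lim}.

So $f_w(z)$ is the sum of these primitives and of $c'\log(1-z)+c''$, for some constants $c'$ and $c''$. By \eqref{eq:lim}, we get $c'=0$ and $c''\in\CM_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
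Putting $z=0$ in Lemma \ref{lem:move} and using Lemma \ref{lem:mzv}, we obtain
\[
\CZ_n\subset\sum_{j=0}^n\CM_j\CL_{n-j}\subset\sum_{j=0}^n\CL_j\CL_{n-j}\subset\CL_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}

Symmetric values are coefficients of conjugates of generators. This point of view is due to Jarossay \cite{JarAdj}. At level $1$, Hirose \cite{Hir24} identified such coefficients with those of multitangent functions, and Kina \cite{Kina} used the identification to reprove Yasuda's theorem by means of cyclic symmetries modulo products. Our proof also compares two cyclic symmetries. They come from two linear combinations of the series
\[
E_a\coloneqq L_ae_aL_a^{-1}\qquad(a\in\mu_N).
\]
From now on $w$ denotes a weight, and $X_n$ denotes the part of degree $n$ of a series $X$.

\begin{lem}\label{lem:coef}
Let $a_0,\dots,a_w\in\mu_N$ and put $\eta_j=a_j/a_{j-1}$. Then
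\[
\Bigl\langle\sum_{a\in\mu_N}a^{-\alpha}E_a,\ e_{a_0}\cdots e_{a_w}\Bigr\rangle=(-1)^wa_w^{-\alpha}\,\zeta^S(\{1\}^w;\eta_1,\dots,\eta_w).
\]
\end{lem}

\begin{proof}
The left-hand side is
\[
\sum_{j=0}^wa_j^{-\alpha}\,\langle L_{a_j},e_{a_0}\cdots e_{a_{j-1}}\rangle\,\langle L_{a_j}^{-1},e_{a_{j+1}}\cdots e_{a_w}\rangle.
\]
By \eqref{eq:int}, the first bracket is $(-1)^j\zeta_\shuffle(\{1\}^j;\eta_1,\dots,\eta_j)$. Since $L_{a_j}$ is group-like, the second bracket is
\[
(-1)^{w-j}\langle L_{a_j},e_{a_w}\cdots e_{a_{j+1}}\rangle=\zeta_\shuffle(\{1\}^{w-j};\eta_w^{-1},\dots,\eta_{j+1}^{-1}).
\]
Finally, $a_j^{-\alpha}=a_w^{-\alpha}(\eta_{j+1}\cdots\eta_w)^\alpha$.
\end{proof}

The second combination comes from the monodromy at infinity. Put $e=\sum_{a\in\mu_N}e_a$ and
\[
\mathsf D_w=2\pi i\,\TZ_{w-1}+\sum_{0<j<w}\TZ_j\TZ_{w-j}.
\]

\begin{lem}\label{lem:infty}
For $w\geq1$, there is a homogeneous non-commutative polynomial $C_w$ of degree $w$, with coefficients in $\TZ_w$, such that all coefficients of
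\[
\sum_{a\in\mu_N}(E_a)_{w+1}-[C_w,e]
\]
lie in $\mathsf D_w$.
\end{lem}

\begin{proof}
Continue $G$ along the loop which runs from $0$ towards $a$, turns once around $a$ and comes back. This multiplies $G$ on the left by $\exp(2\pi iE_a)$. In a suitable order, the product of these loops is a loop around all of $\mu_N$. Near infinity the equation has a solution $t^e(1+O(1/t))$. Hence
\[
Y\coloneqq\frac1{2\pi i}\log\prod_a\exp(2\pi iE_a)=CeC^{-1}
\]
for some series $C$ with complex coefficients and constant term $1$. Expanding the logarithm, we see that $Y_1=e$ and that the coefficients of $Y_{n+1}-\sum_a(E_a)_{n+1}$ lie in $2\pi i\,\TZ_{n-1}$ for $n\geq1$.

After multiplying $C$ on the right by a power series in $e$, we may assume that $\langle C,e_1^n\rangle=0$ for all $n\geq1$. In degree $n+1$, the equation $YC=Ce$ reads
\begin{equation}\label{eq:rec}
[C_n,e]=Y_{n+1}+\sum_{0<j<n}Y_{j+1}C_{n-j}.
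\end{equation}
Since $e$ belongs to a system of free generators, the polynomials of degree $n$ commuting with $e$ are the multiples of $e^n$. So the map $X\mapsto[X,e]$ is injective on the polynomials of degree $n$ with $\langle X,e_1^n\rangle=0$, and it has a left inverse defined over $\Q$. By \eqref{eq:rec} and induction, the coefficients of $C_n$ lie in $\TZ_n$. The case $n=w$ of \eqref{eq:rec} now gives the assertion.
\end{proof}

These two conditions together are very restrictive.

\begin{lem}\label{lem:rigid}
Let $A$ be a finite set and let $c_a$ $(a\in A)$ be distinct nonzero elements of a field. Let $\psi_a$ $(a\in A)$ and $\chi$ be homogeneous non-commutative polynomials of degree $w\geq1$ in the letters $e_a$ such that
\[
\sum_{a\in A}c_a[\psi_a,e_a]=0,\qquad\sum_{a\in A}[\psi_a-\chi,e_a]=0.
\]
Then the function
\[
H(a_0,\dots,a_w)=c_{a_0}\langle\psi_{a_0},e_{a_1}\cdots e_{a_w}\rangle
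\]
is invariant under all permutations of its arguments.
\end{lem}

\begin{proof}
Put $H'(a_0,\dots,a_w)=\langle\psi_{a_0}-\chi,e_{a_1}\cdots e_{a_w}\rangle$. Comparing the coefficients of $e_{a_0}\cdots e_{a_w}$, we see that the two hypotheses say that $H$ and $H'$ are invariant under cyclic permutations. By definition, $c_{a_0}^{-1}H-H'$ does not depend on $a_0$. By cyclic invariance,
\[
F_j\coloneqq c_{a_j}^{-1}H-H'
\]
does not depend on $a_j$, for each $j$.

Fix $j\neq l$ and all arguments other than $x=a_j$ and $y=a_l$. Then $F_j$ is a function of $y$, $F_l$ is a function of $x$, and
\[
(c_x^{-1}-c_y^{-1})\,H=F_j(y)-F_l(x).
\]
Taking $x=y$ shows that $F_j$ and $F_l$ are the same function $F$ on $A$. For $x\neq y$ we get
\[
H=\frac{F(y)-F(x)}{c_x^{-1}-c_y^{-1}},
\]
which is symmetric in $x$ and $y$. Thus $H$ is invariant under every transposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
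First let $w=1$ and $\eta\neq1$. The difference between $\zeta(1;\eta)=-\log(1-\eta)$ and $\zeta(1;\eta^{-1})$ is a rational multiple of $2\pi i$. Hence
\[
\zeta^S(1;\eta)\equiv(1-\eta^\alpha)\,\zeta(1;\eta)\pmod{2\pi i\,K},
\]
and $\eta^\alpha\neq1$ because $\alpha$ is prime to $N$. This proves the case $w=1$.

Now let $w\geq2$, and let $\lambda\colon\TZ_w\to K$ be a $K$-linear map vanishing on $\CS_w+\mathsf D_w$. We have to show that $\lambda=0$. Applying $\lambda$ coefficientwise, put
\[
\psi_a=\lambda((L_a)_w),\qquad\chi=\lambda(C_w).
\]
Since $\lambda$ kills products, $\lambda((L_a^{-1})_w)=-\psi_a$ and $\lambda((E_a)_{w+1})=[\psi_a,e_a]$. Lemmas \ref{lem:coef} and \ref{lem:infty} therefore give
\[
\sum_aa^{-\alpha}[\psi_a,e_a]=0,\qquad\sum_a[\psi_a-\chi,e_a]=0.
\]
The numbers $a^{-\alpha}$ are distinct. By Lemma \ref{lem:rigid}, the coefficient $\langle\psi_1,e_{a_1}\cdots e_{a_w}\rangle$ is symmetric in $a_1,\dots,a_w$. It follows that
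\begin{align*}
w\,\langle\psi_1,e_{a_1}\cdots e_{a_w}\rangle
&=\langle\psi_1,e_{a_1}\shuffle e_{a_2}\cdots e_{a_w}\rangle\\
&=\lambda\bigl(\langle L_1,e_{a_1}\rangle\langle L_1,e_{a_2}\cdots e_{a_w}\rangle\bigr)=0.
\end{align*}
So $\lambda$ vanishes on $\CL_w$, which equals $\CZ_w$ by Theorem \ref{thm:log}. As $\TZ_w=K\CZ_w+2\pi i\,\TZ_{w-1}$, we conclude that $\lambda=0$. The last assertion of the theorem follows by induction on $w$.
\end{proof}

\begin{rem}
Modulo $2\pi i$, the symmetric values satisfy the harmonic product formula \cite{SZ,Tas}. Expanding the products in Theorem \ref{thm:sym} by this formula recovers Theorem \ref{thm:Anz}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:lin}}

The harmonic product creates exponents greater than $1$, so it cannot remove the products in Theorem \ref{thm:sym}. We use the motivic Galois action instead, together with the $2$-adic method of Deligne \cite{Del}. Let $N\in\{2,4\}$. We need the following facts from \cite[\S2 and \S5]{DG} and \cite{Del}; see \cite{BrownNotes} for motivic periods.

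\begin{description}
\item[(i)] Let $U$ be the pro-unipotent radical of the de Rham Galois group of mixed Tate motives over $\Z[\mu_N,1/2]$. Its graded Lie algebra $\mathfrak u$ is free on generators $\sigma_k$ of weight $k\in J$. Here $J$ is the set of positive odd integers if $N=2$, and the set of all positive integers if $N=4$. The graded ring $\mathcal P$ of effective motivic periods satisfies $\mathcal P/(2\pi i)^{\mathfrak m}\mathcal P\cong\mathcal O(U)$, and $\mathcal O(U)$ is the graded dual of the enveloping algebra $\mathcal U(\mathfrak u)$.

\item[(ii)] The group $U$ acts on the de Rham fundamental groupoid of $\mathbb P^1\setminus(\{0,\infty\}\cup\mu_N)$ with its standard tangential base points. The action is compatible with composition of paths, with filling in punctures, and with isomorphisms of pointed curves. An element $g$ sends the canonical path from $x$ to $y$ to a series $g_{x,y}$. The coefficients of this series, as functions of $g$, are the classes of the motivic iterated integrals from $x$ to $y$. At the base point $x$, the generator attached to a puncture $a$ is sent to its conjugate by $g_{x,a}$.

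\item[(iii)] Denote the generators for this curve by $f_0$ and $f_b$ $(b\in\mu_N)$, and call the number of letters other than $f_0$ the depth. For $a\in\mu_N$, the derivative of $g\mapsto g_{0,a}$ in the direction $\sigma_k$ is
\[
\psi_{k,a}=\sum_{b\in\mu_N}\gamma_k(b/a)\ad(f_0)^{k-1}f_b+(\text{terms of depth}\geq2).
\]
The $\sigma_k$ can be normalized by $\gamma_k(e^{2\pi i/N})=1$. We have $\gamma_1(1)=0$ and
\[
\gamma_k(b^{-1})=(-1)^{k-1}\gamma_k(b),\qquad\gamma_k(b^2)=2^{k-1}\bigl(\gamma_k(b)+\gamma_k(-b)\bigr),
\]
where the second relation requires $(k,b^2)\neq(1,1)$.
\end{description}

The relations in (iii) show that
\begin{equation}\label{eq:gamma}
\begin{aligned}
&\gamma_k(1)\in4\Z_{(2)}\quad(k\in J)&&\text{for }N=2,4,\\
&\gamma_1(-1)=2,\quad\gamma_k(-1)\in4\Z_{(2)}\quad(k\geq2)&&\text{for }N=4.
\end{aligned}
\end{equation}

Consider the action of $U$ on the fundamental group of $\mathbb A^1\setminus\mu_N$ at the base point $0$, and put $s=\sum_{a\in\mu_N}a^{-\alpha}e_a$.

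\begin{lem}\label{lem:free}
If $u\in K\otimes\mathcal U(\mathfrak u)$ is nonzero and homogeneous of positive weight, then $u\cdot s\neq0$.
\end{lem}

\begin{proof}
The map $t\mapsto(1-t)/(1+t)$ identifies $\mathbb A^1\setminus\mu_N$, based at $0$, with
\[
\mathbb P^1\setminus\bigl(\{0,\infty\}\cup(\mu_N\setminus\{1\})\bigr),
\]
based at $1$. The latter curve is obtained from that of (ii) by filling in $1$, so we put $f_1=0$. Under this identification $e_1=f_0$ and $e_{-1}=-f_0-\sum_bf_b$, and $e_{\pm i}=f_{\mp i}$ if $N=4$. As $\alpha$ is odd,
\begin{equation}\label{eq:s}
s=2f_0+(\text{terms of depth }1).
\end{equation}
For $N=4$ we also fill in $-1$, that is, we put $f_{-1}=0$. It suffices to show that $u\cdot s$ is nonzero in this quotient.

By (ii) and the equality $g_{1,a}=g_{0,1}^{-1}g_{0,a}$, the element $\sigma_k$ acts as the derivation
\[
f_0\mapsto-[\psi_{k,1},f_0],\qquad f_a\mapsto[\psi_{k,a}-\psi_{k,1},f_a].
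\]
It raises the depth by at least one. The part which raises it by exactly one is
\[
D_k=\delta_k-\ad(p_k).
\]
Here $p_k$ is the depth one part of $\psi_{k,1}$, and $\delta_k$ is the derivation which kills $f_0$ and sends $f_a$ to the depth two part of $[\psi_{k,a},f_a]$. Explicitly, and with a second family $q_k$ that we now define,
\[
\begin{array}{lll}
N=2:&p_k=\ad(f_0)^{k-1}f_{-1},&q_k=\ad(f_0)^kf_{-1}\quad(k\in J),\\[3pt]
N=4:&p_k=\ad(f_0)^{k-1}\bigl(f_i+(-1)^{k-1}f_{-i}\bigr),&q_k=\ad(f_0)^kf_{-i}\quad(k\geq0).
\end{array}
\]

Let $B$ be the associative $\Z_{(2)}$-algebra generated by all $\ad(f_0)^jf_b$ with $j\geq0$, where $b=-1$ if $N=2$ and $b=\pm i$ if $N=4$. It is free on these elements, and hence also free on the $p_k$ $(k\in J)$ together with the $q_k$. It is stable under $\ad(f_0)$, $\delta_k$ and $D_k$. We have
\begin{equation}\label{eq:marker}
[f_0,p_k]=
\begin{cases}
q_k&(N=2),\\
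p_{k+1}+2(-1)^{k-1}q_k&(N=4).
\end{cases}
\end{equation}

By \eqref{eq:gamma}, $\delta_kB\subset4B$ except when $N=4$ and $k=1$. In that case
\[
\delta_1(f_i+f_{-i})=0,\qquad\delta_1(f_i-f_{-i})=4[f_{-i},f_i].
\]
Since $\delta_k$ commutes with $\ad(f_0)$, in all cases it maps the subalgebra generated by the $p_l$ and the $[f_0,p_l]$ into $4B$. Starting from $D_kf_0=[f_0,p_k]$, we obtain by induction on $d$ that
\[
D_{k_1}\cdots D_{k_d}f_0\equiv(-1)^{d-1}\ad(p_{k_1})\cdots\ad(p_{k_{d-1}})[f_0,p_{k_d}]\pmod{4B}.
\]

For $\bm k,\bm l\in J^d$ of the same weight, let $m_{\bm k,\bm l}$ be the coefficient of the monomial $p_{l_1}\cdots p_{l_{d-1}}q_{l_d}$ in $D_{k_1}\cdots D_{k_d}f_0$. The only monomial of $\ad(p_{k_1})\cdots\ad(p_{k_{d-1}})q_{k_d}$ which ends with a letter $q$ is $p_{k_1}\cdots p_{k_{d-1}}q_{k_d}$, and it has coefficient $1$. By \eqref{eq:marker}, the matrix $\frac2N(m_{\bm k,\bm l})$ has entries in $\Z_{(2)}$ and is congruent to the identity modulo $2$. So it is invertible, and the elements $D_{k_1}\cdots D_{k_d}f_0$ with $\bm k\in J^d$ are linearly independent over $K$.

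Finally, write $u=\sum_{\bm k}c_{\bm k}\sigma_{k_1}\cdots\sigma_{k_r}$, and let $d\geq1$ be the least length of an index $\bm k$ with $c_{\bm k}\neq0$. By \eqref{eq:s}, the part of $u\cdot s$ of depth $d$ is
\[
2\sum_{\bm k\in J^d}c_{\bm k}D_{k_1}\cdots D_{k_d}f_0\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
By (ii),
\[
g(s)=\sum_{a\in\mu_N}a^{-\alpha}g_{0,a}\,e_a\,g_{0,a}^{-1}.
\]
The computation of Lemma \ref{lem:coef} shows that, up to roots of unity, the coefficients of $g(s)$ in degree $w+1$ are the classes in $K\otimes\mathcal O(U)_w$ of the motivic symmetric multiple logarithms. Pairing these classes with $u\in K\otimes\mathcal U(\mathfrak u)_w$ gives the coefficients of $u\cdot s$. By Lemma \ref{lem:free}, no nonzero $u$ is orthogonal to all of them. Hence they span $K\otimes\mathcal O(U)_w$.

By (i) and induction on $w$, the space $K\otimes\mathcal P_w$ is spanned by the products of $((2\pi i)^{\mathfrak m})^j$ with the motivic symmetric multiple logarithms of weight $w-j$, for $0\leq j\leq w$. This space contains all motivic cyclotomic multiple zeta values of weight $w$, which proves the motivic statement. Applying the period map completes the proof.
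\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fin}]
We use the following consequence of Jarossay's expansion of multiple harmonic sums in $p$-adic cyclotomic multiple zeta values \cite{JarDyn,JarAdj} and of Chatzistamatiou's integrality theorem \cite{Cha}: there is a $K$-algebra homomorphism $K\otimes\mathcal O(U)\to\mathcal A$ which sends the class of the motivic version of $\zeta^S(\bm k;\bm\eta)$ to $\zeta^{\mathcal A}(\bm k;\bm\eta)$, for all $\bm k$ and $\bm\eta$. We have just seen that this class is a $K$-linear combination of the classes with index $\{1\}^w$. Applying the homomorphism gives the corollary.
\end{proof}

\begin{rem}
For $N=4$, Corollary \ref{cor:fin} shows that the finite values of weight $w$ have a basis consisting of finite multiple logarithms, as Singer and Zhao predicted. It does not show that their particular set is a basis. We also leave open whether the products in Theorem \ref{thm:sym} can be omitted for $N\neq2,4$.
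\end{rem}

\end{document}
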